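# REFLECTING HISTORICAL PATHS: SHORT PROOFS OF TIGHTNESS AND OF THE EXPONENT 3/4

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burdzy and Le Gall showed that the historical processes of branching Brownian particles with mutual reflection are tight. They also showed that the limiting paths are Hölder continuous of every order less than $3/4$ wherever the population density is positive. We give short proofs of both results, including the uniform version of the second. Tightness follows from a rearrangement inequality. The Hölder estimate follows from one martingale whose bracket is controlled by the martingale itself.

## 1. Introduction.

The model studied here combines order-preserving collisions on the line with critical branching.

Harris [H] discovered that a tagged particle in an infinite system of colliding Brownian motions travels a distance of order $t^{1/4}$ in a long time $t$. Related systems were treated in [S, DGL]. Burdzy and Le Gall [BL] added branching and obtained a super-Brownian motion whose historical paths do not cross. They proved tightness of the approximations and a $3/4$ Hölder estimate for every limit point. Burdzy and Mytnik [BM] later proved that the approximations converge, a fact which we will not use. For tightness and the Hölder estimate, the only proofs known to us are those of [BL].

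We begin with the model. Write $\nu(f)=\int f\,d\nu$, and let $M_f(E)$ be the space of finite measures on $E$ with the weak topology. The parameter $\varepsilon$ runs through a sequence tending to $0$. The *free system* consists of finitely many particles of mass $\varepsilon$ which perform independent linear Brownian motions. Each particle dies at rate $\varepsilon^{-1}$ and leaves $0$ or $2$ children, according to a fair coin. Let $X^\varepsilon_t$ be the distribution of mass at time $t$. We assume that $X_0^\varepsilon=\mu_\varepsilon$ is deterministic and that

$$\mu_\varepsilon\longrightarrow\mu\quad\text{in }M_f(\mathbb R).\tag{1.1}$$

Then $X^\varepsilon$ converges in law to super-Brownian motion $X$ with branching rate $1$ and initial value $\mu$ (see [Da, P]). For $t>0$, the measure $X_t$ has a density $x_t(y)$, which is jointly continuous [KS, R].

The *reflected system* has the same positions but a different genealogy. Its state at time $t$ is a list $w_1,\dots,w_n$ of continuous paths on $[0,t]$. Between branching times, the paths are extended so that $(w_1(t),\dots,w_n(t))$ is the increasing rearrangement of the free positions. When the free particle of rank $i$ dies, $w_i$ is deleted if there are no children, and is replaced by two adjacent copies of itself otherwise. The rank of a dying particle is a.s. unambiguous. All these operations preserve the property

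$$w_1(r)\le\dots\le w_n(r)\quad\text{for all }r\in[0,t].\tag{1.2}$$

Let $\mathcal W$ be the Polish space of continuous paths $w:[0,\zeta_w]\to\mathbb R$, $0\le\zeta_w<\infty$, with the metric

$$d(w,w')=|\zeta_w-\zeta_{w'}|+\sup_{r\ge0}|w(r\wedge\zeta_w)-w'(r\wedge\zeta_{w'})|.$$

The reflected historical process is $\widetilde Y^\varepsilon_t=\varepsilon\sum_i\delta_{w_i}\in M_f(\mathcal W)$. Its image under $w\mapsto w(\zeta_w)$ is $X_t^\varepsilon$.

**Theorem 1.1.** *Under (1.1), the processes $\widetilde Y^\varepsilon$ are tight in $\mathbf D([0,\infty),M_f(\mathcal W))$, and every limit point is a continuous process.*

If $\widetilde Y$ is a limit point, its image under $w\mapsto w(\zeta_w)$ is a super-Brownian motion. We again denote it by $X$, and its density by $x$.

**Theorem 1.2.** *Suppose also that $\mu$ has compact support, and let $\widetilde Y$ be any limit point. With probability one,*

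$$\lim_{\delta\downarrow0}\frac{|w(r+\delta)-w(r)|}{\delta^{3/4-\gamma}}=0$$

*simultaneously for all $\gamma>0$, $0<r<t$ and $w\in\operatorname{supp}\widetilde Y_t$ such that $x_r(w(r))>0$.*

These are Theorems 1.1 and 1.2 of [BL], without the assumption made there that the supports of $\mu_\varepsilon$ converge. The statement called the main result in [BL] is Theorem 5.10, a uniform version of Theorem 1.2. It is contained in Theorem 4.3 below. We do not consider the results of [BL] on branching points.

The tightness proof in [BL] uses a coding of the trees by Brownian excursions, uniform approximation of local times, convergence of graphs, and a theorem of Perkins on local extinctions. The obstacle pointed out there is that reflection can increase the oscillation of a path when particles die. We show that reflection cannot increase it *on average* (Lemma 2.2), and this is enough for Kolmogorov's criterion.

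For Theorem 1.2 we keep the basic idea of [BL]: balance the mass in a window of width about $\sqrt\delta$, and then divide by the density. In [BL] this requires an a priori Hölder estimate, a second reflected system built from the particles in the window, a coupling of the two systems, and chaining. We replace these steps by a single estimate for the current through a point (Lemma 4.1).

Several ingredients come from elsewhere. The passage from currents to tagged particles is classical [H, DGL]. The bound on the bracket in Lemma 4.1 is a particle analogue of a feature of the equations of Dawson and Li [DL] and Xiong [X], in which the difference $J$ of two solutions has quadratic variation $|J|\,dt$. The submartingale argument in Subsection 3.1 is a standard device for historical processes, see [DP, P].

Section 2 contains two lemmas on the particle system. We prove Theorem 1.1 in Section 3 and Theorem 1.2 in Section 4. The appendix checks a standard property of the density near time $0$.

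## 2. The reflected particle system.

Let $(\mathcal F_t)$ be the usual augmentation of the filtration of the free system. We write $w|_s$ for the restriction of $w$ to $[0,s\wedge\zeta_w]$. Since the branching is critical, $X^\varepsilon_t(1)$ is a martingale, and there are finitely many branching times in any bounded interval.

### 2.1 Martingales.

**Lemma 2.1.** *Let $S$ be a bounded stopping time, $f$ a bounded Borel function on $\mathcal W$, and $\phi\in C_b^2(\mathbb R)$. Put $g(w)=f(w|_S)-\phi(w(\zeta_w))$. Then*

$$M_r=\widetilde Y^\varepsilon_r(g)-\widetilde Y^\varepsilon_S(g)+\frac12\int_S^rX^\varepsilon_u(\phi'')\,du,\qquad r\ge S,$$

*extended by $0$ before $S$, is a square integrable martingale on bounded time intervals. Its jumps are bounded by $\varepsilon\|g\|_\infty$, and its predictable bracket is*

$$\langle M\rangle_r=\int_S^r\Big(\widetilde Y^\varepsilon_u(g^2)+\varepsilon X^\varepsilon_u(\phi'^2)\Big)\,du.\tag{2.1}$$

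**Proof.** After $S$ and between branching times, $\int\widetilde Y^\varepsilon_r(dw)f(w|_S)$ is constant, while $X^\varepsilon_r(\phi)$ can be computed from the free particles. By Itô's formula, the motion contributes to $M$ a continuous local martingale with bracket $\varepsilon\int_S^r X^\varepsilon_u(\phi'^2)\,du$.

Each path $w$ in the list also causes jumps $\varepsilon g(w)$ and $-\varepsilon g(w)$, both at rate $1/(2\varepsilon)$. The sum of these jumps is a purely discontinuous local martingale with bracket $\int_S^r\widetilde Y^\varepsilon_u(g^2)\,du$. Both brackets are integrable, because $EX^\varepsilon_u(1)=\mu_\varepsilon(1)$. $\square$

Taking $\phi=0$, we get

$$E\Big[\int\widetilde Y^\varepsilon_t(dw)\,f(w|_s)\,\Big|\,\mathcal F_s\Big]=\widetilde Y^\varepsilon_s(f),\qquad s\le t.\tag{2.2}$$

### 2.2 Comparison with Brownian motion.

We recall a classical inequality (see [Lo]). If $\Phi$ is convex, $a_1\le\dots\le a_n$, and $(b_i^*)$ is the increasing rearrangement of $(b_i)$, then

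$$\sum_i\Phi(b_i^*-a_i)\le\sum_i\Phi(b_i-a_i).\tag{2.3}$$

Indeed, for $a\le a'$ and $b\le b'$, the numbers $b-a$ and $b'-a'$ lie in $[b-a',b'-a]$ and have the same sum as its endpoints. Thus undoing an inversion of $(b_i)$ does not increase the right hand side.

**Lemma 2.2.** *For $0\le s\le t$,*

$$E\int\widetilde Y^\varepsilon_t(dw)\,|w(t)-w(s)|^4\le3\mu_\varepsilon(1)(t-s)^2.$$

**Proof.** Let $B$ be a standard Brownian motion. For $r\in[s,t]$, set

$$\Phi_r(y)=E(y+B_{t-r})^4,\qquad A_r=\int\widetilde Y^\varepsilon_r(dw)\,\Phi_r(w(r)-w(s)).$$

Each $\Phi_r$ is convex, and the lemma asserts that $EA_t\le EA_s$.

Let $\tau_0=s$, and let $\tau_{k+1}$ be the minimum of $t$ and the first branching time after $\tau_k$. Write $\sigma=\tau_k$ and $\tau=\tau_{k+1}$, and suppose that $\sigma<t$. Let $w_1,\dots,w_n$ be the list at time $\sigma$. Until time $\tau$ the free positions are $w_i(\sigma)+B^i_{r-\sigma}$. Here, conditionally on $\mathcal F_\sigma$ and $\tau$, the $B^i$ are standard Brownian motions. The numbers $w_i(s)$ are in increasing order by (1.2), so (2.3) gives

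$$A_{\tau-}\le\varepsilon\sum_i\Phi_\tau\big(w_i(\sigma)+B^i_{\tau-\sigma}-w_i(s)\big).$$

Given $\mathcal F_\sigma$ and $\tau$, the right hand side has expectation $A_\sigma$. If $\tau$ is a branching time, one term of $A_{\tau-}$ is then doubled or deleted according to an independent fair coin. This does not change the expectation.

Hence $EA_{\tau_{k+1}}\le EA_{\tau_k}$. Since $A\ge0$ and $\tau_k=t$ for large $k$, Fatou's lemma completes the proof. $\square$

## 3. Tightness.

Throughout this section we fix $T>0$ and put $m=\sup_\varepsilon\mu_\varepsilon(1)<\infty$.

### 3.1 Compact containment.

Let $\eta>0$. The mean measures $E\widetilde Y^\varepsilon_T$ on $\mathbf C([0,T],\mathbb R)$ have mass at most $m$. By (2.2), their marginals at time $0$ are the measures $\mu_\varepsilon$, which are tight. By (2.2), monotone convergence and Lemma 2.2, the integral of $|w(t)-w(s)|^4$ with respect to $E\widetilde Y^\varepsilon_T$ is at most $3m(t-s)^2$. Kolmogorov's tightness criterion therefore provides compact sets $\Gamma_j\subset\mathbf C([0,T],\mathbb R)$ such that

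$$\sup_\varepsilon E\widetilde Y^\varepsilon_T(\Gamma_j^c)\le\eta4^{-j},\qquad j\ge1.$$

The set $\{w|_t:w\in\Gamma_j,\ t\le T\}$ is compact in $\mathcal W$. Let $U_j$ be its complement. Every extension of a path in $U_j$ belongs to $U_j$, so (2.2) shows that $\widetilde Y^\varepsilon_t(U_j)$ is a submartingale. Since $U_j$ is open and $\widetilde Y^\varepsilon$ is right-continuous, the supremum of this submartingale over $[0,T]$ can be taken over $T$ and the rational times. By Doob's inequality,

$$P\Big[\sup_{t\le T}\widetilde Y^\varepsilon_t(U_j)>2^{-j}\Big]\le\eta2^{-j},\qquad P\Big[\sup_{t\le T}X^\varepsilon_t(1)>m/\eta\Big]\le\eta.$$

The set

$$\mathcal K=\{\nu\in M_f(\mathcal W):\ \nu(1)\le m/\eta,\ \ \nu(U_j)\le2^{-j}\text{ for all }j\}$$

is compact by Prohorov's theorem, and we have shown that for every $\varepsilon$,

$$P[\widetilde Y^\varepsilon_t\in\mathcal K\text{ for all }t\le T]\ge1-2\eta.\tag{3.1}$$

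### 3.2 Proof of Theorem 1.1.

Jakubowski's criterion [J] says that processes satisfying compact containment are tight if their images are tight under each member of a family of continuous real functions which separates points and is closed under addition. By (3.1), it is thus enough to prove that $\widetilde Y^\varepsilon(f)$ is tight for every $f\in C_b(\mathcal W)$.

The suprema over $[0,T]$ of $|\widetilde Y^\varepsilon_t(f)|$ are tight by (3.1). By Aldous' criterion ([JS], Theorem VI.4.5), it remains to show that $\widetilde Y^\varepsilon_{S'}(f)-\widetilde Y^\varepsilon_S(f)\to0$ in probability as $\theta\downarrow0$, uniformly in $\varepsilon$ and in stopping times $S\le S'\le(S+\theta)\wedge T$.

Let $M$ be the martingale of Lemma 2.1 with $\phi=0$, and put

$$\Delta_\theta(w)=\sup\{|f(w)-f(w|_s)|:\ (\zeta_w-\theta)^+\le s\le\zeta_w\}.$$

The definition of $M$, together with (2.1) and optional stopping, gives

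$$|\widetilde Y^\varepsilon_{S'}(f)-\widetilde Y^\varepsilon_S(f)|\le|M_{S'}|+\widetilde Y^\varepsilon_{S'}(\Delta_\theta),\qquad EM_{S'}^2\le m\|f\|_\infty^2\theta.$$

The functions $\Delta_\theta$ are bounded by $2\|f\|_\infty$. They tend to $0$ uniformly outside each $U_j$, because $(w,s)\mapsto f(w|_s)$ is uniformly continuous on $\Gamma_j\times[0,T]$. Hence $\sup_{\nu\in\mathcal K}\nu(\Delta_\theta)\to0$. Since $\eta$ is arbitrary in (3.1), Aldous' condition holds.

Finally, every jump of $\widetilde Y^\varepsilon$ has the form $\pm\varepsilon\delta_w$, so its size in the Prohorov metric is at most $\varepsilon$. All limit points are therefore continuous ([EK], Theorem 3.10.2). $\square$

## 4. Regularity of the limiting paths.

### 4.1 Preliminaries.

From now on $\mu$ has compact support. We fix $\alpha>0$, and we also allow $\alpha=0$ under the following condition, which is (H') of [BL].

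**Assumption (H).** *The measure $\mu$ has a density $x_0$ that is Hölder continuous of every order less than $1/2$.*

We need two properties of ordinary super-Brownian motion. First, a.s. the function $x$ is continuous and has compact support in $[\alpha,\infty)\times\mathbb R$. Second, for each $\rho\in(0,1/2)$ there is an a.s. finite random variable $K$ such that

$$x_r(y)\le K,\qquad|x_r(y)-x_r(y')|\le K|y-y'|^{1/2-\rho},\qquad r\ge\alpha,\ y,y'\in\mathbb R.\tag{4.1}$$

For compactness of the support see [P], Section III.1. For continuity and (4.1) with $\alpha>0$, see [KS] and [Da], Theorem 8.3.2. The case $\alpha=0$ is checked in the appendix.

We also use Bernstein's inequality ([G], Lemma 2.1). If $M$ is a locally square integrable martingale starting at $0$, with jumps bounded by $\varepsilon$, then for $a,b>0$,

$$P\big[|M_r|\ge a\text{ and }\langle M\rangle_r\le b\text{ for some }r\big]\le2\exp\Big(-\frac{a^2}{2(b+a\varepsilon)}\Big).\tag{4.2}$$

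Restrict $\varepsilon$ to a subsequence along which $\widetilde Y^\varepsilon\to\widetilde Y$ in law. By Skorohod's theorem, we may realize the particle systems on one probability space so that this convergence is almost sure. It is then locally uniform in time, since $\widetilde Y$ is continuous. It follows that a.s., for every $T$ and every bounded $\psi$ with finitely many discontinuities,

$$\sup_{\alpha\le r\le T}|X_r^\varepsilon(\psi)-X_r(\psi)|\longrightarrow0.\tag{4.3}$$

Indeed, if $r_\varepsilon\to r$ in $[\alpha,T]$, then $X^\varepsilon_{r_\varepsilon}$ and $X_{r_\varepsilon}$ both converge weakly to $X_r$, which has no atoms.

Put $\mathcal H^\varepsilon=\bigcup_{t\ge0}\operatorname{supp}\widetilde Y^\varepsilon_t$. We will work with the set of all limiting paths,

$$\mathcal H=\{w\in\mathcal W:\ d(w,\mathcal H^\varepsilon)\to0\}.$$

It contains $\operatorname{supp}\widetilde Y_t$ for every $t$, because an open set charged by $\widetilde Y_t$ is charged by $\widetilde Y_t^\varepsilon$ for all small $\varepsilon$.

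### 4.2 The current through a point.

For $t\le r$ and $z\in\mathbb R$, define

$$J^\varepsilon_r(t,z)=\int\widetilde Y^\varepsilon_r(dw)\,\big(\mathbf 1_{\{w(t)\le z\}}-\mathbf 1_{\{w(r)\le z\}}\big).$$

By (1.2), the list at time $r$ cannot contain paths $w,w'$ with $w(t)\le z<w'(t)$ and $w'(r)\le z<w(r)$. Thus the integrand never takes both signs, and

$$|J^\varepsilon_r(t,z)|=\int\widetilde Y^\varepsilon_r(dw)\,\big|\mathbf 1_{\{w(t)\le z\}}-\mathbf 1_{\{w(r)\le z\}}\big|.\tag{4.4}$$

Fix $\rho\in(0,1/2)$. For an integer $n\ge1$ we write

$$h=2^{-n},\qquad a=h^{3/2-\rho},$$

so that $h^2\le a\le h$. We use the grids

$$\mathbb T_n=\{\alpha+kh^2:k=0,1,\dots\},\qquad G_n=\{(t,z)\in\mathbb T_n\times h^2\mathbb Z:\ t\le\alpha+n,\ |z|\le n\}.$$

**Lemma 4.1.** *Almost surely there is a finite $L$ such that, for all sufficiently large $n$,*

$$\liminf_{\varepsilon\to0}\ \max_{(t,z)\in G_n}\ \sup_{t\le r\le t+2h^2}|J_r^\varepsilon(t,z)|\le4La.$$

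**Proof.** Choose a smooth function $\chi:\mathbb R\to[0,1]$ which vanishes on $[1,\infty)$ and satisfies $\chi(y)+\chi(-y)=1$. For $(t,z)\in G_n$, put

$$\phi(y)=\chi\Big(\frac{y-z}h\Big),\qquad\psi=\phi-\mathbf 1_{(-\infty,z]}.$$

Let $M$ be the martingale of Lemma 2.1 with $S=t$ and $f(w)=\mathbf 1_{\{w(\zeta_w)\le z\}}$. Note that $|g|\le1$, and that for a path of lifetime $r\ge t$,

$$g(w)=\big(\mathbf 1_{\{w(t)\le z\}}-\mathbf 1_{\{w(r)\le z\}}\big)-\psi(w(r)).$$

Writing $J_r=J^\varepsilon_r(t,z)$, we therefore have

$$M_r=J_r-X^\varepsilon_r(\psi)+X^\varepsilon_t(\psi)+\frac12\int_t^rX^\varepsilon_u(\phi'')\,du.\tag{4.5}$$

Since $g^2\le|g|$, formulas (2.1) and (4.4) give

$$\langle M\rangle_r\le\int_t^r\Big(|J_u|+X^\varepsilon_u\big(|\psi|+\varepsilon\phi'^2\big)\Big)\,du.\tag{4.6}$$

Let $B^\varepsilon_n$ be the event that $|M_r|\ge a$ and $\langle M\rangle_r\le h^{3-\rho}$ for some $(t,z)\in G_n$ and some $r\ge t$. The grid $G_n$ has at most $6n^216^n$ points, so (4.2) and Fatou's lemma yield

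$$P\Big[\liminf_{\varepsilon\to0}B^\varepsilon_n\Big]\le12n^216^n\exp(-2^{n\rho-1}).$$

This is summable in $n$. By the Borel–Cantelli lemma, a.s. for every large $n$ there are arbitrarily small $\varepsilon$ for which $B_n^\varepsilon$ fails. The rest of the argument is deterministic.

Both $\psi$ and $\phi''$ vanish outside $[z-h,z+h]$ and have Lebesgue integral $0$. When integrating them against $X_r$ we may thus replace $x_r(y)$ by $x_r(y)-x_r(z)$. By (4.1), for $r\ge\alpha$,

$$|X_r(\psi)|\le2Ka,\qquad h^2|X_r(\phi'')|\le2K\|\chi''\|_\infty a,\qquad X_r(|\psi|)\le2Kh.$$

Let $L=1+2K(1+\|\chi''\|_\infty)$, which does not depend on $n$. Fix $n$. By (4.3), for all small $\varepsilon$, all $(t,z)\in G_n$ and all $r\in[t,t+2h^2]$,

$$|X^\varepsilon_r(\psi)|\le La,\qquad h^2|X^\varepsilon_r(\phi'')|\le La,\qquad X^\varepsilon_r(|\psi|+\varepsilon\phi'^2)\le Lh.$$

For these $\varepsilon,t,z$ and $r$, we deduce from (4.5) and (4.6) that

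$$|J_r-M_r|\le3La,\qquad\langle M\rangle_r\le\int_t^r(|M_u|+4Lh)\,du.\tag{4.7}$$

Now take $n$ so large that $10L\le h^{-\rho}$, and take $\varepsilon$ such that (4.7) holds and $B^\varepsilon_n$ fails. Let $\sigma=\inf\{r\ge t:|M_r|\ge a\}$. If $\sigma\le t+2h^2$, then $|M_\sigma|\ge a$ by right-continuity, while

$$\langle M\rangle_\sigma\le2h^2(a+4Lh)\le10Lh^3\le h^{3-\rho}.$$

This contradicts the failure of $B_n^\varepsilon$. Hence $|M|<a$ on $[t,t+2h^2]$, and (4.7) gives $|J|\le4La$ there. $\square$

The lemma bounds the mass that a limiting path can pass over.

**Corollary 4.2.** *Almost surely there are finite $C>0$ and $n_0$ such that*

$$\Big|\int_{w(t)}^{w(r)}x_r(y)\,dy\Big|\le Ch^{3/2-\rho}$$

*whenever $n\ge n_0$, $w\in\mathcal H$, $t\in\mathbb T_n$, $t\le r\le t+2h^2$ and $r<\zeta_w$.*

**Proof.** Take $n$ so large that Lemma 4.1 applies and the support of $x$ in $[\alpha,\infty)\times\mathbb R$ lies in $[\alpha,\alpha+n]\times[-n,n]$. We may assume that $t\le\alpha+n$, since otherwise $x_r=0$.

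Suppose that $w(t)<w(r)$, and put $I=(w(t),w(r))\cap[-n,n]$. If $I$ contains no point of $h^2\mathbb Z$, then $X_r(I)\le Kh^2$. Otherwise let $z$ be the smallest such point, so that

$$X_r(I)\le Kh^2+X_r\big((z,w(r))\big).$$

Choose $w_\varepsilon\in\mathcal H^\varepsilon$ converging to $w$. For small $\varepsilon$, the path $w_\varepsilon|_r$ belongs to the list at time $r$, and $w_\varepsilon(t)<z$. By (1.2), any path $w'$ in this list with $z<w'(r)<w_\varepsilon(r)$ satisfies $w'(t)\le w_\varepsilon(t)<z$. It is therefore counted in (4.4). Since $X^\varepsilon_r\to X_r$ weakly,

$$X_r\big((z,w(r))\big)\le\liminf_{\varepsilon\to0}X^\varepsilon_r\big((z,w_\varepsilon(r))\big)\le\liminf_{\varepsilon\to0}|J^\varepsilon_r(t,z)|\le4La.$$

If $w(r)<w(t)$, we use instead the largest grid point $z$ in $(w(r),w(t))\cap[-n,n]$. Paths with $w_\varepsilon(r)<w'(r)<z$ then satisfy $w'(t)>z$ and are again counted in (4.4). In both cases we may take $C=K+4L$. $\square$

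### 4.3 The main result.

Recall that $\alpha>0$ is arbitrary and that $\alpha=0$ is allowed under (H).

**Theorem 4.3.** *Fix $\lambda>0$ and $c>0$. With probability one there is $\delta_0>0$ such that*

$$|w(s+\delta)-w(s)|\le\delta^{3/4-\lambda}$$

*for all $w\in\mathcal H$, $s\ge\alpha$ and $\delta\in(0,\delta_0]$ satisfying $s+\delta\le\zeta_w$ and $x_s(w(s))\ge c$.*

**Proof.** Apply Corollary 4.2 with $\rho<\min(2\lambda,1/2)$. By uniform continuity, there is $\kappa>0$ such that $|x_r(y')-x_s(y)|\le c/2$ whenever $\alpha\le s\le r\le s+\kappa$ and $|y'-y|\le2\kappa$.

Given a small $\delta$, choose $n$ so that $h^2/4<\delta\le h^2$, and set $\ell=(2C/c)h^{3/2-\rho}$. Then $\ell\le(6C/c)\delta^{3/4-\rho/2}$. We can thus choose $\delta_0\le\kappa$, independent of $w$ and $s$, so that $\delta\le\delta_0$ implies

$$n\ge n_0,\qquad\ell<\kappa,\qquad2\ell\le\delta^{3/4-\lambda}.$$

Let $w,s,\delta$ be as in the statement. By continuity of $w$ we may assume that $s+\delta<\zeta_w$. Let $t$ be the last point of $\mathbb T_n$ not exceeding $s$. Both $r=s$ and $r=s+\delta$ belong to $[t,t+2h^2]$. For each of them, the corollary shows that the interval with endpoints $w(t)$ and $w(r)$ has $X_r$-mass at most $c\ell/2$. Since $\ell<\kappa$, this interval has length at most $\ell$ as soon as $x_r\ge c/2$ within distance $\kappa$ of one of its endpoints.

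For $r=s$ this condition holds at the endpoint $w(s)$, so $|w(s)-w(t)|\le\ell<\kappa$. By the choice of $\kappa$, it then holds for $r=s+\delta$ at the endpoint $w(t)$, so $|w(s+\delta)-w(t)|\le\ell$. Hence $|w(s+\delta)-w(s)|\le2\ell\le\delta^{3/4-\lambda}$. $\square$

Since $\mathcal H$ contains $\operatorname{supp}\widetilde Y_t$ for every $t$, Theorem 1.2 follows by taking $\alpha=c=\lambda=1/k$ for $k=1,2,\dots$

**Remark.** Theorem 5.10 of [BL] asserts the bound of Theorem 4.3 for the paths $\widetilde W_u$, $u\ge0$, of a "reflected snake". There, $(\widetilde W,\widetilde Y)$ is a limit in law of pairs $(\widetilde W^\varepsilon,\widetilde Y^\varepsilon)$. The process $\widetilde W^\varepsilon\in\mathbf D([0,\infty),\mathcal W)$ runs through the stopped paths of the reflected system, so it takes its values in the closure of $\mathcal H^\varepsilon$. To obtain this form of the result, apply Skorohod's theorem to the pairs in Subsection 4.1. Then each $\widetilde W_u$ is the limit of $\widetilde W^\varepsilon_{u_\varepsilon}$ for suitable $u_\varepsilon\to u$. Thus $\widetilde W_u\in\mathcal H$ for all $u$, and Theorem 4.3 applies.

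## Appendix

**Proof of continuity and (4.1) for $\alpha=0$ under (H).** We follow the standard argument of [KS], which concerns only ordinary super-Brownian motion. Let $P_t$ and $p_t$ be the heat semigroup and its kernel, with $p_t=0$ for $t\le0$. We use two facts from [P], Sections III.3 and III.4. First, for bounded Borel $f\ge0$,

$$E\,e^{X_s(f)}\le e^{2\mu(P_sf)}\quad\text{if }\int_0^s\|P_uf\|_\infty\,du\le1.\tag{A1}$$

Second, for each $t>0$ and $y\in\mathbb R$, a.s.

$$x_t(y)=P_tx_0(y)+v_t(y),\qquad v_t(y)=\int_0^t\!\!\int p_{t-s}(y-z)\,\mathcal M(ds,dz),\tag{A2}$$

where $\mathcal M$ is a continuous orthogonal martingale measure with intensity $x_s(z)\,ds\,dz$.

Fix $T>0$. Apply (A1) to $f=T^{-1/2}p_\eta(\cdot-z)$ and let $\eta\downarrow0$. Fatou's lemma gives

$$E\exp(T^{-1/2}x_s(z))\le\exp(2T^{-1/2}\|x_0\|_\infty),\qquad0<s\le T,\ z\in\mathbb R.$$

Every moment of $x_s(z)$ is therefore bounded uniformly in these $s$ and $z$. For $q\ge2$ and $t,t'\in[0,T]$, the Burkholder and Minkowski inequalities and the usual heat kernel estimate yield

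$$\begin{aligned}\|v_t(y)-v_{t'}(y')\|_{L^q}^2&\le C_1\int_0^T\!\!\int\big(p_{t-s}(y-z)-p_{t'-s}(y'-z)\big)^2\,dz\,ds\\&\le C_2\big(|t-t'|^{1/2}+|y-y'|\big),\end{aligned}$$

with constants depending only on $q$, $T$ and $\|x_0\|_\infty$. By Kolmogorov's continuity theorem, $v$ has a version on $[0,\infty)\times\mathbb R$, with $v_0=0$, which is locally Hölder of order $1/2-\rho$ for the metric $|t-t'|^{1/2}+|y-y'|$.

The function $P_tx_0(y)$ is jointly continuous for $t\ge0$, and its Hölder constants in $y$ do not exceed those of $x_0$. By continuity, the first identity in (A2) holds a.s. for all $t$ and $y$ at once. Since $x$ has compact support, the local bounds imply (4.1). $\square$
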